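\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Conformally invariant trilinear forms on the sphere:\\ all bundles and all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the spin cover of $SO_0(1,n)$, $n\geq3$. We compute the dimension of the space of invariant trilinear forms on three principal series representations of $G$, for arbitrary inducing representations and all values of the parameters. We also compute it for every triple of irreducible admissible representations, discrete series included. The answers are given in terms of invariants of finite-dimensional representations.
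\end{abstract}

\section*{Introduction}

Clerc and \O rsted \cite{co} proved that three spherical principal series of $SO_0(1,n)$ carry exactly one invariant trilinear form, up to a scalar, when the parameters avoid four families of hyperplanes. For $n\geq4$, Clerc \cite{c1,c2} settled the remaining spherical parameters and found the multiplicities $1,2,3$. Two questions are left by this work:

$i)$ find the multiplicity for sections of arbitrary irreducible homogeneous vector bundles on the sphere, at every parameter;

$ii)$ find it for three arbitrary irreducible representations.

\noindent We answer both for $G=Spin_0(1,n)$, $n\geq 3$. For principal series induced from representations $\sigma_j$ of $Spin(n-1)$, the multiplicity is
\[
\dim(\sigma_1\otimes\sigma_2\otimes\sigma_3)^{Spin(n-2)}+\sum_{j\in Z}\mu_j+\nu\Big(\binom2s-|Z|\,\delta_{s,0}-\delta_{|Z|,3}\Big)
\]
(Theorem \ref{main}). Here $Z$ indexes the factors with a finite-dimensional subrepresentation, and $\mu_j$ is evaluated in Theorem \ref{fin}. The last term occurs only if each factor has the infinitesimal character of a finite-dimensional representation $F_j$. Then $\nu=\dim(F_1\otimes F_2\otimes F_3)^G$, and $s$ records the position of the factors in their Bernstein--Gelfand--Gelfand sequences. The answer to $ii)$ is given by Theorems \ref{irr}, \ref{euler} and \ref{fin}. We determine dimensions, and do not construct bases.

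Section 1 describes the representations and views trilinear forms as the dual of a homology group. In section 2, the orbits in $S\times S\times S$ show that the higher homology vanishes when all $\Re\lambda_j\geq0$. Section 3 treats pairs of representations. In sections 4 and 5, dimension shifting reduces the higher homology of a triple to that of a pair, which yields the two multiplicity formulas. Section 6 deals with a finite-dimensional factor. The general tools are recalled in an appendix.

The closest earlier results are those of \cite{c1,c2}, which build on \cite{bc}; the introduction of \cite{c2} raises the problem of subquotients. For vector bundles, the first term of our formula appears in Deitmar \cite{d}, as a generic upper bound attained at unitary parameters, and in physics as the number of three-point structures \cite{ksd}. Finiteness of the multiplicities is known \cite{km}, Frahm \cite{f} gives lower bounds and generic values in a wider setting, and the case $n=3$ was studied by Oksak \cite{o} and Loke \cite{lo}. The idea of first computing an Euler characteristic is due to Prasad \cite{p}; see also \cite{wan}. Theorem \ref{std} is an analogue of Chan's theorem on standard modules of $p$-adic general linear groups \cite{chan}. Translation functors are applied to branching problems in \cite{f,k}.

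\section{Representations of the conformal group}

\subsection{The principal series}

Set $d=n-1$, $\rho=d/2$, $r=\lfloor n/2\rfloor$. The sphere is $S=G/P$, with $P=MAN$ and $M=Spin(d)\subset K=Spin(n)$. The element $a_t\in A$ acts on $\mathfrak n$ by $e^t$. Let $L=Spin(d-1)\subset M$, let $-1$ be the nontrivial central element of $G$, and let $w$ be a representative of the nontrivial Weyl group element which centralizes $L$. By a representation of $G$ we mean a smooth admissible Fr\'echet representation of moderate growth and finite length. These form a category equivalent to that of Harish-Chandra modules. We write $V^\vee$ for the contragredient and $[V]$ for the class in the Grothendieck group $R$.

A \emph{label} is an irreducible representation $\xi=\sigma\otimes e^\lambda$ of $MA$. Let $I(\xi)$ be the space of smooth sections of the homogeneous bundle whose fibre at the base point is $\xi\otimes e^\rho$. For trivial $\sigma$ this is the representation studied in \cite{co}. With $\xi^w=w\sigma\otimes e^{-\lambda}$, we have $I(\xi)^\vee=I(\xi^*)$ and $[I(\xi)]=[I(\xi^w)]$. For $V=I(\xi)$, put $\widehat V=V$ if $\Re\lambda\geq0$, and $\widehat V=I(\xi^w)$ otherwise. For three labels, put
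\[
e=\dim(\sigma_1\otimes\sigma_2\otimes\sigma_3)^L .
\]
This number does not change when some $\xi_j$ is replaced by $\xi_j^w$.

Call a representation with an infinitesimal character \emph{exceptional} if that character belongs to a finite-dimensional representation, and \emph{ordinary} otherwise. The following classification is classical (see \cite{col,loy}).

\medskip
\noindent(R1) An ordinary $I(\xi)$ is irreducible, unless $n$ is even, $\lambda=0$ and $\sigma(-1)=-1$. In that case it is the sum of two inequivalent limits of discrete series. In both cases $I(\xi)\simeq I(\xi^w)$, and $\xi,\xi^w$ are the only labels with these infinitesimal and central characters. Every ordinary irreducible representation is a summand of some $I(\xi)$.

\medskip
\noindent(R2) Let $F$ be irreducible and finite-dimensional. The principal series with the infinitesimal character of $F$ are $I_0(F),\dots,I_d(F)$, in order of increasing $\lambda$. For $0\leq i<r$, write $\nabla_i=I_i$ and $\Delta_i=I_{d-i}=\widehat\nabla_i$. There are exact sequences
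\begin{equation}\label{seq}
0\to\pi_{i+1}\to\Delta_i\to\pi_i\to0,\qquad 0\to\pi_i\to\nabla_i\to\pi_{i+1}\to0,
\end{equation}
where $\pi_0=F$, and $\pi_i$ is the unique irreducible quotient of $\Delta_i$ and the unique irreducible subrepresentation of $\nabla_i$. If $n$ is odd, $I_r=\pi_r$ is irreducible and has two labels $\xi,\xi^w$. If $n$ is even, $\pi_r$ is the sum of two discrete series. These are all the irreducible representations with the infinitesimal character of $F$, and they are pairwise inequivalent. Moreover $I_a(F)^\vee=I_{d-a}(F^*)$ and $\pi_i(F)^\vee=\pi_i(F^*)$.

\medskip
For $F=\C$, $I_a$ is the space of $a$-forms on $S$ (one half of it if $a=d/2$), and $\lambda=a-\rho$.

We call \emph{standard} the direct summands of the $I(\xi)$ with $\Re\lambda\geq0$. A representation is \emph{good} if it has a finite filtration whose quotients are standard, or irreducible of infinite dimension. Every principal series other than the $\nabla_0(F)$ is good.

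\subsection{Homology}

Put
\[
H_k(V_1,\dots,V_p)=H_k(\g,K;V_1\widehat\otimes\cdots\widehat\otimes V_p),\qquad h_k=\dim H_k,\qquad E=\sum_k(-1)^kh_k .
\]
The spaces $V_j$ are nuclear, so there are long exact sequences in each variable. We shall see that all $h_k$ are finite for $p\leq3$. The boundaries in degree $0$ are then closed, and $m=h_0$ is the dimension of the space of continuous invariant multilinear forms. A tuple is \emph{acyclic} if $H_k=0$ for $k\geq1$; in that case $m=E$.

By Wigner's lemma, $H_*(V,V')=0$ if $V$ and $V'^\vee$ have different infinitesimal characters. Also $H_*(F\otimes V,V')=H_*(V,F\otimes V')$. If $V,V'^\vee$ have the same exceptional character, it follows that $H_*(V,V')=H_*(V^\flat,V'^\flat)$, where $\flat$ is translation to the infinitesimal character of $\C$ (see A.2). The first sequence in \eqref{seq} gives the following lemma, in which $X$ stands for the remaining variables.

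\begin{lemma}\label{shift}
If $(\Delta_b(F),X)$ is acyclic for all $b<i$, then $H_k(\pi_i(F),X)\simeq H_{k+i}(F,X)$ for $k\geq1$. If also $H_0(\Delta_b(F),X)=0$ for $b<i$, this holds for $k\geq0$.
\end{lemma}

\section{Standard representations}

The orbits of $G$ in $S\times S\times S$ are the open orbit $\mathcal O_0$, the orbits $\mathcal O_j$ ($j=1,2,3$) where exactly the two points other than $x_j$ coincide, and the diagonal $\mathcal O_4$ \cite{co}. Let $U=\mathcal O_0\cup\mathcal O_3=\{x_3\neq x_1,\ x_3\neq x_2\}$.

\begin{theorem}\label{std}
If $\Re\lambda_j\geq0$ for $j=1,2,3$, then $(I(\xi_1),I(\xi_2),I(\xi_3))$ is acyclic and $m=e$. If $\Re\lambda_3$ is the largest of the real parts, an invariant form is determined by its restriction to $U$.
\end{theorem}

\begin{proof}
We may assume that $\Re\lambda_3$ is the largest. We use A.1.

\emph{Step 1: contribution of $\mathcal O_1,\mathcal O_2,\mathcal O_4$.}
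The stabilizer of $\mathcal O_1$ is $MA$. On the $k$-th transversal layer, the generator of $\mathfrak a$ acts by $\rho-\lambda_1+\lambda_2+\lambda_3+k$. This has positive real part, so the layer has no homology. The same holds for $\mathcal O_2$. For $\mathcal O_4$, with stabilizer $P$, the weights on the complex are $\rho+\lambda_1+\lambda_2+\lambda_3+k+q$ with $k,q\geq0$, and again they are nonzero. So the inclusion of the Schwartz sections over $U$ is an isomorphism in homology.

\emph{Step 2: contribution of $U$.}
Fixing $x_2=0$ and $x_3=\infty$ gives $U=G\times_{MA}\R^d$. Let $\sigma=\sigma_1\otimes\sigma_2\otimes w\sigma_3$. The homology is concentrated in degrees $1$ and $0$, where it is the kernel and the cokernel of an operator $D=\sum x_i\partial_i+\mathrm{const}$ on $(\mathcal S(\R^d)\otimes\sigma)^M$. A homogeneous Schwartz function is zero, so $H_1=0$. Taylor expansion gives an exact sequence
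\[
0\to\mathcal S(\R_{>0})\otimes\sigma^L\to(\mathcal S(\R^d)\otimes\sigma)^M\to(\C[[x]]\otimes\sigma)^M\to0 .
\]
On the first term $D$ is injective, and its cokernel is identified with $\sigma^L$ by a Mellin transform. On the last term its kernel and cokernel have the same finite dimension. By additivity of the index, $h_0=\dim\sigma^L=e$.
\end{proof}

\begin{proposition}\label{pair}
Let $\Re\lambda_1,\Re\lambda_2\geq0$. Then $H_k(I(\xi_1),I(\xi_2))=0$ for $k\geq2$, and $h_0=h_1<\infty$. If $\lambda_1+\lambda_2\neq0$, then $h_0=\dim(\xi_1\otimes\xi_2^w)^{MA}$.
\end{proposition}

\begin{proof}
The open orbit in $S\times S$ contributes the $MA$-homology of $\xi_1\otimes\xi_2^w$. On the diagonal the weights are $\lambda_1+\lambda_2+k+q$. Only $k=q=0$ can give $0$, so the contribution is the $MA$-homology of $\xi_1\otimes\xi_2$. Both contributions live in degrees $0,1$ and have Euler characteristic $0$.
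\end{proof}

The homology of a single representation is finite-dimensional, by admissibility. A finite-dimensional factor can be absorbed into another factor. Hence (R1), \eqref{seq} and induction on the number of nonstandard factors show that all $h_k$ are finite for $p=2$, and then for $p=3$. In particular $E$ is multilinear on $R$. It equals $e$ on any three principal series, and $0$ on any two.

\section{Pairs of representations}

\subsection{Trivial infinitesimal character}

Take $F=\C$ in (R2). The $(\g,K)$-homology of these representations is known (\cite[III.3, VI.4]{bw}):
\begin{equation}\label{one}
h_k(I_c)=\delta_{k,d-c}+\delta_{k,d+1-c},\qquad h_k(\pi_l)=\delta_{k,l}+\delta_{k,n-l}.
\end{equation}

\begin{proposition}\label{table}
$i)$ $H_k(\Delta_i,\pi_l)=0$ unless $l\leq i$ and $k\in\{i-l,i-l+1\}$.

$ii)$ For $j\leq l$, $h_k(\pi_j,\pi_l)=\delta_{k,l-j}+\delta_{k,n-j-l}$.
\end{proposition}

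\begin{proof}
By Proposition \ref{pair}, $H_*(\Delta_i,\Delta_b)=0$ for $b\neq i$, while $h_0=h_1=1$ for $b=i$. For $l\leq i$, Lemma \ref{shift} gives $H_k(\Delta_i,\pi_l)=H_{k+l}(\Delta_i)$. The map $H_k(\Delta_i,\Delta_i)\to H_k(\Delta_i,\pi_i)$ is onto for $k=0$. It is onto for $k=1$ too, because $\Hom_G(\Delta_i,\pi_{i+1})=0$. Comparing dimensions, it is bijective for all $k$. So $H_*(\Delta_i,\pi_{i+1})=0$, and \eqref{seq} propagates this to all $l>i$. This proves $i)$. Lemma \ref{shift} now gives $H_k(\pi_j,\pi_l)=H_{k+j}(\pi_l)$.
\end{proof}

Call $W$ \emph{thin} if $H_k(W,V)=0$ for all $k\geq2$ and all $V$. Thinness passes to summands and to $F\otimes W$. Ordinary representations are thin, by Wigner's lemma, (R1) and Proposition \ref{pair}. Each $\Delta_0(F)$ is thin, by Proposition \ref{table} $i)$. By (P2), for $0\leq a<d$ there is an exact sequence
\begin{equation}\label{Q}
0\to I_{a+1}(F)\to Q_a\to I_a(F)\to0
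\end{equation}
in which $Q_a$ is translated from an ordinary principal series, hence thin. Each $Q_a$ is good. For $a=0$ this is because $Q_0$ is also an extension of $I_{d-1}$ by $I_d$.

We set $\binom2u=0$ for $u\notin\{0,1,2\}$, and $\hat b=\max(b,d-b)$.

\begin{proposition}\label{forms}
For $F=\C$,
\[
h_0(I_b,I_c)=\delta_{\hat b,\hat c}+\delta_{b+c,d-1},\qquad h_k(I_b,I_c)=\binom2{d+1-k-b-c}\quad(k\geq2).
\]
\end{proposition}

\begin{proof}
The first number is $\dim\Hom_G(I_b,I_{d-c})$, which is read off from \eqref{seq}. For $k\geq2$, \eqref{Q} gives $h_k(I_b,I_c)=h_{k+b+c}(I_0,I_0)$. As $\Delta_0$ is thin, $H_k(\pi_1,I_0)=H_{k+1}(I_0)$ for $k\geq2$, which is nonzero only for $k=d-1,d$. The homology of $(\C,I_0)$ lies in degrees $d,d+1$. So the relevant connecting maps of $0\to\C\to I_0\to\pi_1\to0$ vanish, and $h_k(I_0,I_0)=\binom2{d+1-k}$ for $k\geq2$.
\end{proof}

\subsection{Tensoring with a finite-dimensional representation}

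Let $F_1$ be irreducible and finite-dimensional, and let $V,V'$ have infinitesimal characters. If these are the characters of $F_2,F_3$, put $\nu=\dim(F_1\otimes F_2\otimes F_3)^G$. If one of them is ordinary, put $\nu=0$; terms with a factor $\nu$ are then to be omitted.

\begin{proposition}\label{split}
There is a decomposition, natural in $V$ and $V'$,
\[
H_k(F_1,V,V')=H_k(V^\flat,V'^\flat)^{\nu}\oplus\widetilde H_k(V,V'),
\]
with $\widetilde H_k=0$ for $k\geq2$, and $\widetilde H_*=0$ if $V$ is finite-dimensional. The number
\[
\beta(V,V')=m(F_1,V,V')-\nu\,m(V^\flat,V'^\flat)
\]
is additive on the sequences \eqref{seq}, in either variable.
\end{proposition}

\begin{proof}
If $V$ is ordinary, it is thin, and we take $\widetilde H=H$. Suppose $V$ is exceptional. Project $F_1\otimes-$ on the infinitesimal character of $V'^\vee$. By (P3), the result is a sum of translation equivalences and of functors $\theta$ with $\theta\oplus\theta\simeq\theta T_t'T_t$. These $\theta$ kill $F_2$, so there are $\nu$ equivalences. Define $\widetilde H_k$ as the sum of the $H_k(\theta V,V')$. Since $T_tV$ is ordinary, $\theta V$ is thin. By (P2) and (R1), $T_t\Delta_i$ and $T_t\nabla_i$ are semisimple, so $T_t$ splits \eqref{seq}. This gives additivity in $V$. The definition of $\beta$ is symmetric in $V$ and $V'$.
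\end{proof}

\section{Irreducible representations}

\subsection{The higher homology}

\begin{proposition}\label{acyc}
The following triples are acyclic:

$i)$ one good and two standard representations;

$ii)$ three good representations, one of which is thin;

$iii)$ $(\pi_i(F_1),\pi_j(F_2),\Delta_c(F_3))$, if $i,j\geq1$ and $c<i+j$.
\end{proposition}

\begin{proof}
Let $k\geq1$. For $i)$, it is enough to treat $(\pi_i(F),V,V')$ with $i\geq1$ and $V,V'$ standard. By Theorem \ref{std} and Lemma \ref{shift}, its $H_k$ is $H_{k+i}(F,V,V')$. This vanishes by Propositions \ref{split} and \ref{pair}.

For $ii)$, let $W$ be good and thin. If $V'$ is standard and $j\geq1$, then $i)$ and Lemma \ref{shift} give $H_k(W,\pi_j(F),V')=H_{k+j}(W,F\otimes V')=0$. The same argument in the last variable now replaces $V'$ by any $\pi_l$ with $l\geq1$. Filtrations give the general case.

For $iii)$, $i)$ and Lemma \ref{shift} identify $H_k$ with $H_{k+j}(\pi_i(F_1),F_2,\Delta_c(F_3))$, that is, with $H_{k+j}(\pi_i(\C),\Delta_c(\C))^\nu$. By Proposition \ref{table} this is zero unless $k+j\leq c-i+1$.
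\end{proof}

Put $\eta(k)=(-1)^{k-1}$ for $k\geq1$, and $\eta(k)=0$ for $k\leq0$.

\begin{theorem}\label{irr}
Let $V_1,V_2,V_3$ be irreducible and infinite-dimensional. If one of them is ordinary, then $m=E$. Otherwise, order them so that they are summands of $\pi_i(F_1),\pi_j(F_2),\pi_l(F_3)$ with $1\leq i\leq j\leq l\leq r$. Then
\[
m(V_1,V_2,V_3)=E(V_1,V_2,V_3)+\nu\big(\eta(l-i-j)+\eta(n-i-j-l)\big),
\]
where the term $\eta(n-i-j-l)$ is omitted if $V_3$ is a discrete series.
\end{theorem}

\begin{proof}
The first case is Proposition \ref{acyc} $ii)$. In the second, $(\Delta_c(F_1),V_2,V_3)$ is acyclic for $c<i$, by $iii)$. So for $k\geq1$,
\[
h_k(\pi_i(F_1),V_2,V_3)=h_{k+i}(F_1,V_2,V_3)=\nu\,h_{k+i}(V_2^\flat,V_3^\flat).
\]
If $V_3$ is not a discrete series, this is $\nu(\delta_{k,l-i-j}+\delta_{k,n-i-j-l})$. If $V_2$ and $V_3$ are both discrete series, it is $0$, as are the two $\eta$-terms. If only $V_3$ is, the two Kronecker symbols coincide, and each summand of $\pi_r$ receives one of them, since the automorphism $\tau$ defined below exchanges these summands. Finally $m=E+\sum_{k\geq1}(-1)^{k-1}h_k$.
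\end{proof}

\subsection{The Euler characteristic}

We have
\begin{equation}\label{class}
[\pi_i]=(-1)^i[F]+\sum_{b<i}(-1)^{i-1-b}[\Delta_b].
\end{equation}
It remains to separate the two summands in a pair of discrete series or of limits. Let $n=2r$. Conjugation by a reflection defines an automorphism $\tau$ of $G$, which is inner in $G_\C$. It fixes the classes of principal series and of finite-dimensional representations, and it exchanges the two members of each pair.

The pairs $D^\pm_\Lambda$ are indexed by $\Lambda=(\Lambda_1>\dots>\Lambda_r\geq0)$, with all $\Lambda_i$ in $\mathbb Z$ or all in $\frac12+\mathbb Z$. Limits correspond to $\Lambda_r=0$. Let $\delta_\Lambda=[D_\Lambda^+]-[D_\Lambda^-]$. Let $\chi_\Lambda$ be the sum of the two irreducible representations of $K$ with infinitesimal characters $(\Lambda_1,\dots,\pm\Lambda_r)$, which is twice the same one if $\Lambda_r=0$. Being $\tau$-invariant, $\chi_\Lambda$ is the restriction of a virtual finite-dimensional representation of $G$.

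By Harish-Chandra's formula \cite[Ch.~XII]{kn}, the signs can be chosen so that the character of $\delta_\Lambda$ on the compact Cartan subgroup is $\chi_\Lambda/\prod_i(e^{\varepsilon_i/2}-e^{-\varepsilon_i/2})$. The $\delta_\Lambda$ span the $\tau$-odd part of $R$, and these functions are linearly independent. With $\delta_0=\delta_{(r-1,\dots,1,0)}$, we obtain
\begin{equation}\label{delta}
2\delta_\Lambda=\chi_\Lambda\,\delta_0,\qquad\delta_\Lambda^\vee=(-1)^r\delta_\Lambda .
\end{equation}
So $R\otimes\mathbb Q$ is spanned by principal series, finite-dimensional representations and, for even $n$, the $\delta_\Lambda$. The next theorem therefore determines $E$.

\begin{theorem}\label{euler}
Let $I,I'$ be principal series. Then
\begin{gather*}
E(I(\xi_1),I(\xi_2),I(\xi_3))=e,\qquad E(F,I,I')=E(F,F',I)=0,\\
E(F_1,F_2,F_3)=(1+(-1)^n)\nu .
\end{gather*}
For $n$ even, $E$ vanishes on triples of generators containing an odd number of $\delta$'s, and
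\begin{align*}
E(\delta_\Lambda,\delta_{\Lambda'}^\vee,F)&=\dim(\chi_\Lambda\otimes\chi_{\Lambda'}\otimes F)^K,\\
E(\delta_\Lambda,\delta_{\Lambda'}^\vee,I(\sigma\otimes e^\lambda))&=\frac14\sum_q(-1)^q\dim\Big(\textstyle\bigwedge^q\C^{d-1}\otimes\chi_\Lambda\otimes\chi_{\Lambda'}\otimes\sigma\Big)^L .
\end{align*}
\end{theorem}

\begin{proof}
The first formulas follow from section 2 and \eqref{one}, since $[F\otimes I]$ is a sum of principal series. The odd terms vanish by $\tau$-invariance. For the last two formulas, \eqref{delta} lets us move $\chi_\Lambda\chi_{\Lambda'}/4$ to the third factor. So we need only compute $E(\delta_0,\delta_0^\vee,\cdot)$.

By \eqref{delta}, the coefficient of $\delta_0$ in $F\delta_0$ is $\dim F^K$. Hence $E(\delta_0,\delta_0^\vee,F)=c\dim F^K$, with $c=E(\delta_0,\delta_0^\vee)$. For a pair of discrete series, Proposition \ref{table} $ii)$ and Schur's lemma give $E(\delta_\Lambda,\delta_\Lambda^\vee)=2$. This number is also $\frac c4\dim(\chi_\Lambda\otimes\chi_\Lambda)^K=\frac c2$. So $c=4$.

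Let $\Sigma$ be the spin representation of $M$. Then $J=I(\Sigma\otimes e^0)=D_0^+\oplus D_0^-$. The summands are the eigenspaces of the Knapp--Stein involution \cite{ks}, which in the noncompact picture is the Fourier multiplier $\gamma(\zeta/|\zeta|)$, with $\gamma$ the Clifford multiplication. The eigenspaces of $\gamma(e_1)$ are the half-spin representations $\Sigma^\pm$ of $L$.

We may assume $\Re\lambda\geq0$. Put $x_3=\infty$. By Theorem \ref{std}, an invariant form on $(J,J^\vee,I(\sigma\otimes e^\lambda))$ is determined by a kernel $u(x_2-x_1)$ on $\R^d\times\R^d$, where $u$ is $M$-equivariant and homogeneous of degree $-\rho-\lambda$. Its Fourier transform $\widehat u$ has degree $\lambda-\rho$, of real part $>-d$. So $u$ is determined by $\widehat u(e_1)\in\Hom_L(\Sigma\otimes\sigma,\Sigma)$. This space has dimension $e$, so the correspondence is bijective.

Testing on functions whose Fourier transforms are supported away from $0$ shows that the involutions of $J$ and $J^\vee$ act on $\widehat u(e_1)$ by right and left multiplication by $\gamma(e_1)$. All the triples of summands are acyclic. Therefore
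\[
E(\delta_0,\delta_0^\vee,I(\sigma\otimes e^\lambda))=\dim\Hom_L\big((\Sigma^+-\Sigma^-)\otimes\sigma,\ \Sigma^+-\Sigma^-\big).
\]
To conclude, use $(\Sigma^+-\Sigma^-)\otimes(\Sigma^+-\Sigma^-)^*=\sum_q(-1)^q\bigwedge^q\C^{d-1}$.
\end{proof}

\section{Principal series with arbitrary parameters}

Let $V_1,V_2,V_3$ be principal series. Let $Z$ be the set of $j$ such that $V_j=\nabla_0(F_j)$ for some $F_j$, and let $z=|Z|$. For $j\in Z$ and $\{j,k,l\}=\{1,2,3\}$, put $\mu_j=m(F_j,\widehat V_k,\widehat V_l)$. This number is computed in section 6. If some $V_j$ is ordinary, put $\nu=0$. Otherwise write $V_j=I_{a_j}(F_j)$, and put
\[
\nu=\dim(F_1\otimes F_2\otimes F_3)^G,\qquad s=d-a_1-a_2-a_3 .
\]

\begin{theorem}\label{main}
For any three principal series,
\[
m(V_1,V_2,V_3)=e+\sum_{j\in Z}\mu_j+\nu\Big(\binom2s-z\,\delta_{s,0}-\delta_{z,3}\Big).
\]
\end{theorem}

\begin{proof}
Put $p(u)=2\delta_{u,1}+\delta_{u,2}=\binom2u-\delta_{u,0}$. In a triple, the $j$-th entry is always attached to $F_j$.

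\emph{Step 1: one finite-dimensional factor.}
Let $\mu=m(F_1,\widehat V_2,\widehat V_3)$. By additivity, $\beta(V_2,V_3)=\beta(\widehat V_2,\widehat V_3)$. Proposition \ref{forms} then gives
\begin{equation}\label{h0}
m(F_1,V_2,V_3)=\mu+\nu\,\delta_{a_2+a_3,d-1}.
\end{equation}
Since $E(F_1,V_2,V_3)=0$, we have $h_1=h_0+\sum_{k\geq2}(-1)^kh_k$. Propositions \ref{split} and \ref{forms} give the terms with $k\geq 2$, and we find
\begin{equation}\label{h1}
h_1(F_1,V_2,V_3)=\mu+\nu\,p(d-a_2-a_3).
\end{equation}

\emph{Step 2: comparison of $\nabla_0$ and $\Delta_0$.}
By Wigner's lemma, $\Ext^2_{\g,K}(F_1,F_1)=H^2(\g,K;\C)$, which is zero because $n\geq3$. So the class of $\Delta_0$ in $\Ext^1(F_1,\pi_1)$ lifts to $\Ext^1(F_1,\nabla_0)$. This gives a representation $Y$ and exact sequences
\begin{equation}\label{Y}
0\to\nabla_0\to Y\to F_1\to0,\qquad0\to F_1\to Y\to\Delta_0\to0,
\end{equation}
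such that $Y\to F_1$ factors through $\Delta_0$.

Let $X$ be any pair. Let $\partial:H_1(F_1,X)\to H_0(\nabla_0,X)$ and $\partial':H_1(\Delta_0,X)\to H_0(F_1,X)$ be the connecting maps of \eqref{Y}. Let $q:H_1(\Delta_0,X)\to H_1(F_1,X)$ be induced by the quotient map. Computing $h_0(Y,X)$ in two ways gives $m(\nabla_0,X)-\rk\partial=m(\Delta_0,X)-\rk\partial'$. Moreover $\ker\partial=q(\ker\partial')$. Hence
\begin{equation}\label{star}
m(\nabla_0,X)=m(\Delta_0,X)+h_1(F_1,X)-\rk\varphi_X,
\end{equation}
where $\varphi_X=(\partial',q):H_1(\Delta_0,X)\to H_0(F_1,X)\oplus H_1(F_1,X)$ is natural in $X$.

\emph{Step 3: the case $z\leq1$.}
We may assume that $V_2,V_3$ are good. Let $X=(V_2,V_3)$. If $V_1$ is ordinary, the triple is acyclic and $m=e$. Let $V_1=I_a(F_1)$. By Proposition \ref{acyc} $ii)$, $(\Delta_0,X)$ and all $(Q_b,X)$ are acyclic. For $k\geq1$, \eqref{Y} then shows that $H_k(Y,X)\simeq H_k(F_1,X)$, and that the map $H_k(Y,X)\to H_k(F_1,X)$ induced by the quotient is zero. Together with \eqref{Q}, this gives
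\[
h_k(I_a,X)=h_{k+a}(\nabla_0,X)=h_{k+a}(F_1,X)+h_{k+a+1}(F_1,X)\qquad(k\geq1).
\]
The alternating sum telescopes, so $m=e+h_{a+1}(F_1,X)$. For $a\geq1$ the last term is $\nu\binom2s$, by Propositions \ref{split} and \ref{forms}. For $a=0$ it is $\mu_1+\nu p(s)$, by \eqref{h1}.

\emph{Step 4: the case $z=2$.}
We first note that
\begin{equation}\label{inj}
H_k(F_1,F_2,\Delta_0)\to H_k(F_1,\nabla_0,\Delta_0)\quad\text{is injective for all }k.
\end{equation}
Indeed, Proposition \ref{split} reduces this to $F_1=F_2=F_3=\C$, where $H_*(\pi_1,\Delta_0)=0$.

Let $V_1,V_2$ be of type $\nabla_0$, and let $V_3$ be good. Put $X=(\nabla_0,V_3)$ and $X'=(F_2,V_3)$. Since $(\Delta_0,\pi_1,V_3)$ is acyclic, $H_1(\Delta_0,X')\to H_1(\Delta_0,X)$ is onto. So the image of $\varphi_X$ is the image of that of $\varphi_{X'}$. If $V_3$ is ordinary, $H_*(F_1,X')=0$ and $\varphi_X=0$. Let $V_3=I_c(F_3)$. By \eqref{one} and \eqref{h0},
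\[
h_1(F_1,X')=\nu(\delta_{c,d}+\delta_{c,d-1}),\qquad m(\nabla_0,X')-m(\Delta_0,X')=\nu\,\delta_{c,d-1}.
\]
Thus \eqref{star}, applied to $X'$, gives $\rk\varphi_{X'}=\nu\delta_{c,d}$. By \eqref{inj}, $\rk\varphi_X=\nu\delta_{c,d}=\nu\delta_{s,0}$. Step 3 gives $m(\Delta_0,X)=e+\mu_2$. Now \eqref{star} and \eqref{h1} yield
\[
m=e+\mu_1+\mu_2+\nu\big(p(s)-\delta_{s,0}\big).
\]

\emph{Step 5: the case $z=3$.}
Let $X=(\nabla_0,\nabla_0)$. We claim that $H_1(\Delta_0,X)$ is spanned by the images of $H_1(\Delta_0,F_2,\nabla_0)$ and $H_1(\Delta_0,\nabla_0,F_3)$.

Take a class in $H_1(\Delta_0,X)$. As $(\Delta_0,\pi_1,\pi_1)$ is acyclic, its image in $H_1(\Delta_0,\pi_1,\nabla_0)$ comes from $H_1(\Delta_0,\pi_1,F_3)$. That element lifts to $H_1(\Delta_0,\nabla_0,F_3)$, by \eqref{inj} for $k=0$ with the factors permuted. After subtracting the image of the lift, the class comes from $H_1(\Delta_0,F_2,\nabla_0)$. This proves the claim.

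By \eqref{one}, the homology of $(F_1,F_2,\nabla_0)$ and of $(F_1,\nabla_0,F_3)$ lies in degrees $\geq d\geq2$. So $\varphi_X=0$ by naturality. Step 4 gives $m(\Delta_0,X)=e+\mu_2+\mu_3-\nu$. Hence $m=e+\mu_1+\mu_2+\mu_3+\nu(p(s)-1)$, with $s=d\neq0$.
\end{proof}

\noindent{\bf Examples.} For three spaces of differential forms with all $a_j\geq1$, the excess over $e$ is $1,2,1$ for $s=0,1,2$. These are the numbers of independent integrals $\int\omega_1\wedge\omega_2\wedge\omega_3$ with $s$ exterior derivatives inserted. For three copies of $\mathcal C^\infty(S)=\nabla_0(\C)$ we have $e=\mu_j=\nu=1$ and $s=d$. So $m=3$ for $n\geq4$, as in \cite{c2}, and $m=4$ for $n=3$, where $\int f_1\,df_2\wedge df_3$ is an additional form.

\section{The case of a finite-dimensional factor}

Call $\xi=\sigma\otimes e^\lambda$ \emph{resonant} if $e^{2\pi i\lambda}=\sigma(-1)$. For $F$ irreducible and finite-dimensional, put
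\[
c^+=\dim(F\otimes\xi_2\otimes\xi_3)^{MA},\qquad c^-=\dim(F\otimes\xi_2\otimes\xi_3^w)^{MA}.
\]
If one of these is nonzero, then $\xi_2$ is resonant exactly when $\xi_3$ is.

\begin{theorem}\label{fin}
$i)$ Let $\Re\lambda_2,\Re\lambda_3\geq0$. If $n$ is odd, assume that neither $I(\xi_j)$ is of type $\pi_r$. Then
\[
m(F,I(\xi_2),I(\xi_3))=\begin{cases}c^-&\text{if $\xi_3$ is resonant,}\\ c^++c^-&\text{otherwise.}\end{cases}
\]

$ii)$ With $\beta$ as in Proposition \ref{split}, in either variable,
\[
\beta(\nabla_i,V)=\beta(\Delta_i,V),\qquad\beta(\pi_i,V)=\sum_{b<i}(-1)^{i-1-b}\beta(\Delta_b,V).
\]

$iii)$ For $n$ even, extend $m(F,\cdot,\cdot)$ bilinearly from irreducible representations to $R\times R$. This form is $\tau$-invariant, and
\[
m(F,\delta_\Lambda,\delta_{\Lambda'}^\vee)=\tfrac12\dim(F\otimes\chi_\Lambda\otimes\chi_{\Lambda'})^K+\nu .
\]
\end{theorem}

The term $m(V^\flat,V'^\flat)$ in $\beta$ is read off from (R2). So $i)$ and $ii)$ give $m(F,V,V')$ whenever $V,V'$ are principal series or among the $\pi_i$; in particular they give the $\mu_j$. Part $iii)$ separates the summands of a pair $D^+_\Lambda\oplus D^-_\Lambda$.

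\begin{proof}
Part $ii)$ follows from Proposition \ref{split}. For $i)$, put $\xi'=\xi_3^*$ and $\xi''=(\xi_3^w)^*$. They occur in $F\otimes\xi_2$ with multiplicities $c^+$ and $c^-$. For any projective functor $\Theta$, put $c_\Theta^+=c_\Theta(\xi_2,\xi')$ and $c_\Theta^-=c_\Theta(\xi_2,\xi'')$ (see A.3). We prove more generally that
\begin{equation}\label{gen}
\dim\Hom_G(\Theta I(\xi_2),I(\xi'))=\begin{cases}c_\Theta^-&\text{if $\xi_3$ is resonant,}\\ c_\Theta^++c_\Theta^-&\text{otherwise.}\end{cases}
\end{equation}
We may project $\Theta$ on the infinitesimal and central characters of $I(\xi')$.

\emph{Step 1: ordinary nonresonant labels.}
By (R1), the only Verma modules that occur are $M(\xi')$ and $M(\xi'')$. They are simple, so they have no extensions. By transposition, $\Theta I(\xi_2)$ is a direct sum of copies of $I(\xi')$ and $I(\xi'')$. In particular it is semisimple. If $\xi'\neq\xi''$, these two representations are irreducible and isomorphic. If $\xi'=\xi''$, then $I(\xi')$ has two inequivalent summands and $c^+_\Theta=c^-_\Theta$. In both cases \eqref{gen} holds.

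\emph{Step 2: ordinary resonant labels.}
Here $I(\xi')$ is irreducible. If $\lambda_3=0$, then $\xi'=\xi''$ and the filtration of $\Theta I(\xi_2)$ has a single step, so \eqref{gen} is clear. Let $\lambda_3>0$. The component $W$ of $F\otimes I(\xi_2)$ under consideration is an extension
\[
0\to I(\xi'')^{c^-}\to W\to I(\xi')^{c^+}\to0 .
\]
Let $\Omega$ be the Casimir element and $\omega$ its value on $I(\xi')$. We claim that the map $I(\xi')^{c^+}\to I(\xi'')^{c^-}$ induced by $\Omega-\omega$ is injective. The proof uses Jantzen's deformation method.

Replace $\lambda_2$ by $\lambda_2+t$ and work over $\C[[t]]$. Let $B$ be the corresponding component of $F^*\otimes M(\xi_2\otimes e^t)$. It has the submodule $B'=M(\xi'\otimes e^t)^{c^+}$, with quotient $M(\xi''\otimes e^t)^{c^-}$. On these, $\Omega$ acts by scalars $\omega',\omega''$, and $\omega'-\omega''$ is $t$ times a unit, because $\lambda_3\neq0$. Since $M(\xi_2)$ is simple, the contravariant form is unimodular on each weight space of $B$. After inverting $t$, $B'$ is an eigenspace of the self-adjoint operator $\Omega$, so the form is nondegenerate on it.

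Let $v\in B'$ be a weight vector which lies, modulo $t$, in $(\operatorname{rad}M(\xi'))^{c^+}$. Then $\langle v,B'\rangle\subset t\C[[t]]$. So $(\omega'-\omega'')^{-1}\langle v,\cdot\rangle$ is a $\C[[t]]$-valued linear form on $B'$. It extends to $B$, as $B/B'$ is free, and is then represented by some $u\in B$. The vector $(\Omega-\omega'')u-v$ lies in $B'$ and is orthogonal to $B'$, so it is zero.

Thus at $t=0$ the image of $\Omega-\omega$ contains $(\operatorname{rad}M(\xi'))^{c^+}$, and this radical is nonzero by A.3. By Schur's lemma, $\Hom(M(\xi''),M(\xi'))$ has dimension at most one. So $\Omega-\omega$ induces a nonzero homomorphism $M(\xi'')\to M(\xi')$ tensored with a surjective matrix $\C^{c^-}\to\C^{c^+}$. The transpose of this homomorphism is an isomorphism $I(\xi')\to I(\xi'')$. This proves the claim.

The claim passes to each summand $\Theta$ of $F\otimes-$. So $\Theta I(\xi_2)$ has length $c^+_\Theta+c^-_\Theta$, and the image of $\Omega-\omega$ in it has length $c^+_\Theta$. Homomorphisms to $I(\xi')$ kill this image. This gives $\leq$ in \eqref{gen}. On the other hand $I(\xi_2)\simeq I(\xi_2^w)$, and the filtration of $F\otimes I(\xi_2^w)$ exhibits $I(\xi')^{c^-}$ as a quotient of $W$. So equality holds for $F\otimes-$, and therefore for each summand. The argument applies to reducible $F$ as well, so it covers every $\Theta$.

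\emph{Step 3: exceptional labels.}
An exceptional $I(\xi_j)$ is now some $\Delta_b$. We may assume $\Theta$ indecomposable. If $\Theta$ is a translation equivalence and the two representations are $\Delta_b,\Delta_c$, both sides of \eqref{gen} equal $\delta_{b,c}$. Otherwise we use (P3).

If $\xi_3$ is exceptional and $\xi_2$ is ordinary, then $\Theta\oplus\Theta\simeq T_t'T_t\Theta$. By adjunction and (P2), each side of \eqref{gen}, multiplied by $2$, equals the same side for $T_t\Theta$, $\xi_2$ and the label $T_t\xi'$. If $\xi_2$ is exceptional, then $\Theta\oplus\Theta\simeq\Theta T_t'T_t$, and we pass in the same way to $\Theta T'_t$ and $T_t\xi_2$. If the translated label is missing, both sides vanish. These moves preserve resonance and the conditions $\Re\lambda_j\geq0$. So we are reduced to Steps 1 and 2, and $i)$ is proved.

\emph{Step 4: proof of $iii)$.}
For a pair of limits, $m(\delta_\Lambda,\delta_\Lambda^\vee)=2$ and $E(\delta_\Lambda,\delta_\Lambda^\vee)=4$, by Theorem \ref{euler}. So $m-\frac12E$ vanishes on $\tau$-odd combinations of ordinary semisimple representations. For $n$ even, labels with integral infinitesimal character are nonresonant. By Step 1, projective functors between ordinary integral characters therefore send limits to semisimple representations, and they commute with $\tau$.

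Decompose $F\otimes-$ into indecomposable functors. Moving to the walls as in Step 3, we see that only the translation equivalences contribute to $(m-\frac12E)(F,\delta_\Lambda,\delta_{\Lambda'}^\vee)$. There are $\nu$ of them. Each sends $\delta_\Lambda$ to $\delta_{\Lambda'}$ and contributes $2-1=1$. Theorem \ref{euler} completes the proof.
\end{proof}

\section*{Appendix: Schwartz homology and projective functors}

\subsection*{A.1 Homology of Schwartz sections}

We use two results of Chen and Sun \cite{cs}, which give a homological form of Bruhat's theory. Let $\Gamma(Y)$ denote the Schwartz sections, over an invariant Nash submanifold $Y$ of a product of spheres, of one of our homogeneous bundles.

\emph{Shapiro's lemma.} If $Y=G\times_HY_0$ with $H=MA$ or $P$, then
\[
H_*(\g,K;\Gamma(Y))=H_*\big(\mathfrak h,M;\Gamma(Y_0)\otimes|\det\nolimits_{\g/\mathfrak h}|\big).
\]

\emph{Borel's lemma.} If $\mathcal O$ is a closed orbit in $Y$, then $\Gamma(Y)/\Gamma(Y\setminus\mathcal O)$ is the inverse limit of a tower of surjections. The $k$-th kernel, or \emph{layer}, is the space of Schwartz sections over $\mathcal O$ of the bundle tensored with the $k$-th symmetric power of the conormal bundle.

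Layers with zero homology can be discarded, by the Mittag-Leffler argument. Since $\mathfrak a$ acts trivially on $(\mathfrak h,M)$-homology, a layer has zero homology if $\mathfrak a$ has no zero weight on its complex. In our applications, conormal vectors have weight $1$, the factor $\bigwedge^q\mathfrak n$ has weight $q$, and $|\det_{\g/\mathfrak h}|$ has weight $-2\rho$ for $H=P$ and $0$ for $H=MA$.

\subsection*{A.2 Projective functors}

A \emph{projective functor} is a direct summand of a functor $F\otimes-$, taken between given generalized infinitesimal characters. The following facts are in \cite{bg}, \cite[Ch.~7, 10]{h} and \cite[Ch.~7]{v}.

\medskip\noindent(P1) Translation between two exceptional characters is an equivalence, and it preserves the notation of (R2).

\medskip\noindent(P2) For each simple root $t$, translation $T_t$ from an exceptional character onto the wall of $t$ has a two-sided adjoint $T_t'$. The functor $T_t$ kills $F$. It sends $I(\xi)$ either to $0$ or to an ordinary $I(T_t\xi)$, where $T_t\xi$ is obtained by moving the infinitesimal character of $\xi$ to the wall inside its closed Weyl chamber. The representation $T_t'I(\zeta)$ is an extension of the two $I(\xi)$ with $T_t\xi=\zeta$, the one with larger $\lambda$ being the subrepresentation. Each pair $I_a,I_{a+1}$ arises in this way. Replacing $\zeta$ by $\zeta^w$ replaces it by the pair $I_{d-1-a},I_{d-a}$.

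\medskip\noindent(P3) Projective functors are finite sums of indecomposable ones. Let $\theta$ be indecomposable, and not one of the equivalences in (P1). If its source is exceptional, then $\theta T_t'T_t\simeq\theta\oplus\theta$ for some $t$. If its target is exceptional, then $T_t'T_t\theta\simeq\theta\oplus\theta$ for some $t$.

\subsection*{A.3 Verma modules}

Let $M(\xi)=U(\g)\otimes_{U(\mathfrak p)}(\xi\otimes e^\rho)^*$, and define $M(W)$ and $I(W)$ in the same way for any finite-dimensional $P$-module $W$. Transposition identifies invariant differential operators $I(W)\to I(W')$ with homomorphisms $M(W')\to M(W)$. In particular, such operators cannot lower $\lambda$.

The representation $F\otimes I(\xi)=I(F\otimes\xi)$ has a filtration by the values of $\lambda$, with graded pieces that are sums of principal series. Morphisms of projective functors are given by elements of $\Hom(F,F')\otimes U(\g)$ \cite{bg}. So they act by differential operators and preserve this filtration. Thus $\Theta I(\xi)$ is filtered in the same way, for every projective functor $\Theta$. We write $c_\Theta(\xi,\zeta)$ for the multiplicity of the label $\zeta$ in it. It is the multiplicity of $M(\zeta)$ in the transposed Verma flag, so it is additive in $\Theta$, and composition of functors corresponds to the matrix product.

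Finally, \emph{for an ordinary label $\xi$, the module $M(\xi)$ is reducible exactly when $\xi$ is resonant and $\lambda<0$.} This follows from Jantzen's criterion \cite[\S9.13]{h}. If the infinitesimal character is not integral, the only root of $\mathfrak n$ that can be integral is the short root ($n$ even), and it contributes exactly in the stated case. If the character is integral and singular, the only terms that survive in Jantzen's sum come from reflections changing $\lambda<0$ into $-\lambda$. For $n$ odd, when $\xi$ is resonant, there is one such term. For $n$ even, when $\xi$ is not resonant, there are two, and they cancel.

\end{document}
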